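\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\bf Polynomial and uniform Lipschitz stability for the inverse conductivity problem on graded meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $A$ be a known Lipschitz matrix and let $\gamma$ be constant on each of $N$ known cells. The local Dirichlet-to-Neumann map of $\gamma A$ determines $\gamma$ with Lipschitz stability, but on uniform grids the constant is at least exponential in a power of $N$. We show, in dimension $n\ge3$, that the exponential growth disappears when no cell is much smaller than its distance from the measurements. On every simplicial mesh graded in this way, and for arbitrary contrast, the constant is polynomial in the reciprocal of the smallest cell size. If the contrast is small, or if the mesh is refined towards a porous set, the constant is independent of $N$ and the estimate holds for infinitely many unknowns. A grading condition is necessary for such a uniform bound.

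\section{Introduction}

This paper concerns the number of unknowns that can be stably recovered in the inverse conductivity problem. The potential $u$ in a body $\Omega\subset\R^n$ with conductivity $\sigma$ solves
\begin{equation}\label{eq}
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega .
\end{equation}
The local Dirichlet-to-Neumann (D-N) map $\Lambda^\Sigma_\sigma$ sends a voltage supported in an open set $\Sigma\subset\partial\Omega$ to the resulting current on $\Sigma$. The problem, which goes back to Calder\'on \cite{C}, is to recover $\sigma$ from this map.

Uniqueness for smooth anisotropic media, up to changes of variables, has recently been announced in \cite{O1}, and nonuniqueness for bounded measurable ones in \cite{O2}. For imaging, the main obstacle is instability. Smoothness bounds give a logarithmic modulus of continuity \cite{A}, and in general no better \cite{M}. Alessandrini and Vessella \cite{AV} obtained instead
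\begin{equation}\label{lip}
\|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}\le C_N\|\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2}\|_*
\end{equation}
for scalar conductivities that are constant on $N$ known subdomains. Gaburro and Sincich \cite{GS} proved \eqref{lip} for $\sigma=\gamma A$, with $\gamma$ piecewise constant and $A$ a known Lipschitz matrix. Many further finite-dimensional results followed; see \cite{AHGS,H,Ca,ASS}.

The usefulness of \eqref{lip} depends on the size of $C_N$, an issue discussed in \cite{A2}. Rondi \cite{R} showed that $C_N$ is at least of order $\exp(cN^{1/(2n-1)})$ on a uniform grid. On the other hand, resolution is known to improve towards the boundary \cite{NUW,AS}, and numerical methods use grids that are refined there \cite{BDG,WR}. It is therefore natural to ask whether such grids remove the exponential growth in the full nonlinear problem.

We prove that they do, for the class of conductivities of \cite{GS}. Call a shape-regular mesh \emph{graded} if each simplex has diameter at least a fixed multiple of its distance from a compact set $K\subset\Sigma$. Our results are the following.
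\begin{enumerate}
\item On every graded mesh with smallest diameter $\delta$, and for any prescribed contrast, $C_N\le C\delta^{-p}$. For meshes that resolve a boundary patch at scale $\delta$, this bound is polynomial in $N$ (Theorem \ref{poly}).
\item The constant is independent of $N$, and $N=\infty$ is allowed, if at each scale near $K$ the conductivities are nearly constant on some half-ball (Theorem \ref{unif}). This covers small contrast for every $K$, and arbitrary contrast when $K$ is porous.
\item No uniform bound holds if there are cells that are arbitrarily small relative to their distance from $\Sigma$ (Proposition \ref{nec}).
\end{enumerate}
To our knowledge, neither a polynomial nor a uniform bound was known for these meshes. Lipschitz estimates on infinite-dimensional classes of a different kind, given by Zernike expansions in a ball with limited freedom in the radial direction, appear in \cite{GH,GHH}. Our proofs use compactness and do not give the value of $p$. We do not know whether $p=0$ is possible for large contrast when $K$ has interior points.

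The method of \cite{AV,GS} loses a fixed power of the error, or more, at each interface. A graded mesh has about $\log(1/\delta)$ generations of cells, and a polynomial bound requires that such losses do not accumulate. Carleman estimates are available across one smooth interface \cite{LR,LL}, but here interfaces with large jumps meet along edges and vertices. We work instead with the limit of $\tau^{-1}\log$ of the local size of certain potentials and of $|\gamma_1-\gamma_2|^{1/2}$, as a large parameter $\tau$ tends to infinity. We show that this limit obeys the same differential inequality, in the viscosity sense, as the corresponding limit for harmonic functions. The main new point is that edges and vertices are removable for this inequality.

We also use the monotonicity inequalities of \cite{KSS,I}, the duality behind localized potentials \cite{Ge,H}, and the relaxed limits of Barles and Perthame \cite{BP}. The proof of Theorem \ref{unif} adapts an argument for the linearized local problem from \cite{DKSU}.

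Section 2 contains the assumptions and the main results. In Section 3 we reduce them to three estimates for a single simplex, which are proved in Section 4.

\section{Main results}

\subsection{Notation and definitions}

Throughout, $n\ge3$. We write $x=(x',x_n)$, $x^*=(x',-x_n)$ and $\R^n_+=\{x_n>0\}$. The open ball with centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$.

Let $H^{1/2}_{co}(\Sigma)$ be the space of $f\in H^{1/2}(\partial\Omega)$ supported in $\Sigma$. For $f,g$ in this space,
\[
\langle\Lambda_\sigma^\Sigma f,g\rangle=\int_\Omega\sigma\nabla u\cdot\nabla\phi ,
\]
where $u\in H^1(\Omega)$ solves \eqref{eq} with trace $f$, and $\phi\in H^1(\Omega)$ has trace $g$. The norm of operators from $H^{1/2}_{co}(\Sigma)$ to its dual is $\|\cdot\|_*$.

\begin{definition}
Let $K\subset\partial\Omega$ be compact and let $0<\kappa<1$. A \emph{graded mesh} is a finite or countable family $\T$ of closed $n$-simplices in $\overline\Omega$ that covers $\overline\Omega\setminus K$ and has the following properties.
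\begin{enumerate}
\item[(i)] Two simplices are disjoint or meet in a common face, of any dimension.
\item[(ii)] Each $T\in\T$ contains a ball of radius $\kappa\diam T$.
\item[(iii)] $\diam T\ge\kappa\dist(T,K)$ for each $T\in\T$.
\end{enumerate}
We set $\delta=\inf_{T\in\T}\diam T$.
\end{definition}

A graded mesh is locally finite away from $K$. It is finite exactly when $\delta>0$.

\subsection{Our assumptions}

\subsubsection{The domain}

The domain $\Omega$ is a bounded connected Lipschitz polyhedron, and $\Sigma$ is an open subset of $\partial\Omega$. The set $K\subset\Sigma$ is nonempty and compact, and does not meet the edges of $\Omega$. Thus $\partial\Omega$ is flat near each point of $K$.

\subsubsection{The conductivity: the class $\mathcal C(\T)$}

The known matrix $A$ is symmetric, with $\lambda^{-1}I\le A\le\lambda I$ and $\|A\|_{C^{0,1}(\overline\Omega)}\le\bar A$. The class $\mathcal C(\T)$ consists of the conductivities
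\[
\sigma=\gamma A,\qquad \gamma=\sum_{T\in\T}\gamma_T\chi_T,\qquad \lambda^{-1}\le\gamma_T\le\lambda .
\]
The \emph{a-priori data} are $\Omega,\Sigma,K,\kappa,\lambda,\bar A$. They include neither the mesh nor the number of its simplices.

\begin{theorem}[Polynomial bound]\label{poly}
There are $C,p>0$, depending only on the a-priori data, such that for every finite graded mesh $\T$ and all $\sigma_1,\sigma_2\in\mathcal C(\T)$,
\[
\|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}\le C\delta^{-p}\,\|\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2}\|_* .
\]
\end{theorem}

Suppose that $K$ has interior points in $\partial\Omega$ and that the simplices meeting $K$ have diameter comparable to $\delta$. Then $N\ge c\delta^{1-n}$, so \eqref{lip} holds with $C_N\le CN^{p/(n-1)}$.

\begin{definition}
The pair $\gamma_1,\gamma_2$ has \emph{$(\theta,\eta)$-windows below the scale $r_0$} if for all $x\in K$ and $0<r\le r_0$ there is $y\in\partial\Omega\cap B_r(x)$ such that, with $B=B_{\theta r}(y)\cap\Omega$,
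\[
\inf_{c\in\R}\frac1{|B|}\int_B|\gamma_i-c|\le\eta,\qquad i=1,2 .
\]
\end{definition}

\begin{theorem}[Uniform bound]\label{unif}
Let $0<\theta\le1$. There is $\eta>0$, depending only on $\theta$ and the a-priori data, with the following property. Let $\T$ be a finite or infinite graded mesh, and let $\sigma_i=\gamma_iA\in\mathcal C(\T)$. If $\gamma_1,\gamma_2$ have $(\theta,\eta)$-windows below some scale $r_0>0$, then
\begin{equation}\label{uniform}
\|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}\le C\,\|\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2}\|_* ,
\end{equation}
where $C$ depends only on $\theta$, $r_0$ and the a-priori data.
\end{theorem}

The set $K$ is \emph{porous} if there is $c>0$ such that, for all $x\in K$ and $0<r\le1$, some $y\in\partial\Omega\cap B_r(x)$ has $\dist(y,K)\ge cr$. There are porous Cantor sets of every dimension less than $n-1$.

\begin{corollary}\label{cor}
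Estimate \eqref{uniform} holds on every finite or infinite graded mesh, with $C$ depending only on the a-priori data, in each of the following cases.
\begin{enumerate}
\item[(a)] $K$ is porous and $\sigma_1,\sigma_2\in\mathcal C(\T)$ are arbitrary.
\item[(b)] $K$ is arbitrary and $\|\gamma_i-1\|_{L^\infty}\le\eta$ for $i=1,2$, where $\eta>0$ depends only on the a-priori data.
\end{enumerate}
\end{corollary}

For an infinite mesh, the D-N map is therefore a bi-Lipschitz embedding of an open subset of $\ell^\infty$. The next statement shows that a condition of type (iii) cannot be dropped, however small the contrast.

\begin{proposition}\label{nec}
Let $T\subset\overline\Omega$ be a simplex at positive distance from $\Sigma$. Let $0<t\le1$, $\sigma_1=(1+t\chi_T)A$ and $\sigma_2=A$. Then
\[
\|\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2}\|_*\le Ct\Big(\frac{\diam T}{\dist(T,\Sigma)}\Big)^{n-2}.
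\]
\end{proposition}

\begin{remark}
The theorems apply to every partition whose cells are unions of simplices of a graded mesh. They also apply to the image of $\Omega$ and $\T$ under a $C^{1,1}$ diffeomorphism, since the push-forward of $A$ is again Lipschitz. In particular $\Sigma$ may be curved.
\end{remark}

\section{Proof of the main results}

We use the notation
\[
h=\gamma_1-\gamma_2,\qquad E=\|h\|_{L^\infty(\Omega)},\qquad \varepsilon=\|\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2}\|_*,
\]
and $h_T$ is the value of $h$ on $T$. Shrinking $\Sigma$ does not increase $\varepsilon$. In proving the two theorems we may therefore assume that $\Sigma$ misses an open part of $\partial\Omega$. Then $\|f\|_{H^{1/2}}\le C\|\nabla u\|_{L^2}$ whenever $u$ has trace $f\in H^{1/2}_{co}(\Sigma)$.

\subsection{Measurable conductivities}

Let $u_i$ solve \eqref{eq} for $\sigma_i$, with trace $f_i\in H^{1/2}_{co}(\Sigma)$. Alessandrini's identity reads
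\begin{equation}\label{ale}
\langle(\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2})f_1,f_2\rangle=\int_\Omega hA\nabla u_1\cdot\nabla u_2 .
\end{equation}
In particular $\varepsilon\le CE$. The Dirichlet principle and its dual give the monotonicity inequalities \cite{KSS,I}
\begin{equation}\label{mono}
\int_\Omega\frac{\gamma_2}{\gamma_1}\,hA\nabla u_2\cdot\nabla u_2\le\langle(\Lambda^\Sigma_{\sigma_1}-\Lambda^\Sigma_{\sigma_2})f_2,f_2\rangle\le\int_\Omega hA\nabla u_2\cdot\nabla u_2 .
\end{equation}
By duality, any source in one cell can be hidden from $\Sigma$ by a source whose size is controlled by $\varepsilon$ and by the values of $h$ on the other cells.

\begin{lemma}\label{dual}
Let $h$ be constant on $T$. Let $F\in L^2(\Omega;\R^n)$ vanish outside $T$, with $\|F\|_{L^2}\le|h_T|^{1/2}$. There are $w\in H^1_0(\Omega)$ and $G\in L^2(\Omega;\R^n)$ such that
\begin{equation}\label{weq}
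\int_\Omega\sigma_2\nabla w\cdot\nabla\phi=\int_\Omega(F-G)\cdot\nabla\phi
\end{equation}
for every $\phi\in H^1(\Omega)$ with trace in $H^{1/2}_{co}(\Sigma)$, and
\begin{equation}\label{Gbound}
\|G\|^2_{L^2(B)}\le C\big(\varepsilon+\|h\|_{L^\infty(B\setminus T)}\big)\qquad\text{for every measurable }B\subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\varepsilon+|h|\chi_{\Omega\setminus T}$. Let $u$ be a solution for $\sigma_2$ with trace in $H^{1/2}_{co}(\Sigma)$. Use the first inequality in \eqref{mono} if $h_T\ge0$, and the second otherwise. This gives
\[
\Big|\int_\Omega F\cdot\nabla u\Big|^2\le|h_T|\int_T|\nabla u|^2\le C\int_\Omega\mu|\nabla u|^2 .
\]
By the Hahn--Banach theorem there is $g$ with $\|g\|_{L^2}\le C$ such that $G=\mu^{1/2}g$ satisfies $\int(F-G)\cdot\nabla u=0$ for all these $u$. Clearly \eqref{Gbound} holds.

Define $w\in H^1_0(\Omega)$ by requiring \eqref{weq} for $\phi\in H^1_0(\Omega)$. A general $\phi$ is the sum of such a function and a solution $u$. Both sides of \eqref{weq} vanish for $\phi=u$.
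\end{proof}

Extend $w,F,G$ by zero outside $\Omega$. Then \eqref{weq} says that $\dv(\sigma_2\nabla w)=\dv(F-G)$ also holds across $\Sigma$, however $\sigma_2$ is extended.

\subsection{Conductivities in $\mathcal C(\T)$}

In the next three statements $\T$ is a graded mesh and $\sigma_1,\sigma_2\in\mathcal C(\T)$. The constants depend only on the a-priori data and on the parameters given in each statement.

\begin{theorem}[Small simplices]\label{small}
There are $s,p,C>0$ such that, if $\T$ is finite and $\diam T\le s$, then
\[
|h_T|\le C\delta^{-p}\varepsilon+\tfrac12E .
\]
\end{theorem}

\begin{proposition}[Large simplices]\label{large}
For every $s>0$ there is $C$ such that $|h_T|\le C\varepsilon+\frac12E$ whenever $\diam T\ge s$.
\end{proposition}

\begin{proposition}[Small simplices near a window]\label{window}
For every $\theta\in(0,1]$ there are $\eta,s,C>0$ with the following property. If $\gamma_1,\gamma_2$ have $(\theta,\eta)$-windows below a scale $r_0$, then $|h_T|\le C\varepsilon+\frac12E$ whenever $\diam T\le\min\{s,r_0\}$.
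\end{proposition}

\subsection{Proof of the statements of Section 2}

\begin{proof}[Proof of Theorems \ref{poly} and \ref{unif}]
Take $s$ from Theorem \ref{small} and apply Proposition \ref{large} with this $s$. The supremum over $T$ gives $E\le C\delta^{-p}\varepsilon+\frac12E$, which proves Theorem \ref{poly}. Theorem \ref{unif} follows in the same way from Proposition \ref{window}, with Proposition \ref{large} applied at the scale $\min\{s,r_0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (b) take $\theta=r_0=1$ and $y=x$.

For (a), let $x\in K$ and let $r$ be small. Choose $y_0\in\partial\Omega\cap B_{r/2}(x)$ with $\dist(y_0,K)\ge cr/2$. This point lies on a boundary facet of a simplex $T$, and $\diam T\ge c'r$ by (iii). By (ii), $T$ contains a half-ball centred on that facet, with radius comparable to $\diam T$. Contracting it towards $y_0$ gives a half-ball in $T$ of radius $\theta r$, centred in $B_r(x)$. Here $\theta$ depends only on the a-priori data. Both $\gamma_i$ are constant on this half-ball, so Theorem \ref{unif} applies.
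\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Let $d=\dist(T,\Sigma)$ and $x\in T$. Since $\varepsilon\le Ct$, we may assume that $d\ge4\diam T$. The solution $u_2$ vanishes on $\partial\Omega\cap B_d(x)$. Local boundedness and the Sobolev inequality give $|u_2|^2\le Cd^{2-n}\|f_2\|^2_{H^{1/2}}$ in $B_{d/2}(x)\cap\Omega$. By the Caccioppoli inequality,
\[
\int_T|\nabla u_2|^2\le C(\diam T)^{n-2}d^{2-n}\|f_2\|^2_{H^{1/2}} .
\]
The result follows from \eqref{mono}, because the difference of the D-N maps is symmetric.
\end{proof}

\section{Proof of the technical statements}

\subsection{Growth profiles}

A $C^2$ function $\varphi$ is \emph{admissible at $x$} if $\nabla\varphi(x)\ne0$ and, with $\nu=\nabla\varphi(x)/|\nabla\varphi(x)|$,
\[
D^2\varphi(x)(\nu,\nu)+D^2\varphi(x)(\xi,\xi)<0\qquad\text{for all unit vectors }\xi\perp\nu .
\]
This is H\"ormander's condition for the Carleman weight $e^{-\tau\varphi}$. We say that $\varphi$ \emph{touches} $V$ at $x$ if $V\le\varphi$ near $x$ and $V(x)=\varphi(x)$. An upper semicontinuous function $V$, with values in $[-\infty,\infty)$, is a \emph{subsolution} on a set if at no point of that set is it touched by a function admissible there.

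This notion is preserved by rigid motions, by adding constants, and by the rescaling $V(sx)/s$. Let $V_j$ be subsolutions on an open set, locally uniformly bounded above. Then the relaxed limit
\[
\limsup\nolimits^*V_j(x)=\limsup_{j\to\infty,\ y\to x}V_j(y)
\]
is a subsolution. Indeed, admissibility is an open condition, so a touching can be made strict by adding a small quadratic. Then, along a subsequence, $V_j-\varphi$ has a local maximum at nearby points.

Let $\tau_j\to\infty$, and let $\W_j$ be families of functions on an open set, with $L^2$ norms at most $e^{C\tau_j}$. Their \emph{profile} is the upper semicontinuous function
\[
v(x)=\lim_{s\to0}\limsup_{j\to\infty}\frac1{\tau_j}\log\sup_{w\in\W_j}\|w\|_{L^2(B_s(x))}.
\]
A sequence of functions is the case where each $\W_j$ has one element. If $S$ is compact, $\psi$ is continuous and $v+\psi\le a$ on $S$, a finite covering gives
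\begin{equation}\label{cover}
\sup_{w\in\W_j}\|e^{\tau_j\psi}w\|_{L^2(S)}\le e^{\tau_j(a+o(1))}.
\end{equation}
The profile is unchanged if the functions are composed with affine maps that tend to the identity. For solutions of uniformly elliptic equations in divergence form, the Caccioppoli inequality shows that the profile of the gradients is at most $v$.

\begin{lemma}\label{harm}
The profile of a sequence of harmonic functions is a subsolution.
\end{lemma}

\begin{proof}
Suppose that an admissible $\varphi$ touches the profile $v$ of $u_j$ at $x_0$. We may assume that $v<\varphi$ in a punctured neighbourhood of $x_0$. H\"ormander's estimate \cite[Chapter 8]{Ho} states that
\[
\tau^{3/2}\|e^{-\tau\varphi}w\|_{L^2}\le C\|e^{-\tau\varphi}\Delta w\|_{L^2}
\]
for large $\tau$ and smooth $w$ supported near $x_0$. Take $w=\chi u_j$, where the cutoff $\chi$ equals $1$ near $x_0$. By \eqref{cover} the right side is $O(e^{-c\tau_j})$. Hence $v(x_0)\le\varphi(x_0)-c$, a contradiction.
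\end{proof}

In the next two lemmas $Y$ is a proper linear subspace of $\R^n$, possibly $\{0\}$. We write $x=y+z$ with $y\in Y$ and $z\in Y^\perp$, and we set $r=|z|$. The first lemma describes what must happen if the subsolution property fails on $Y$. The second shows that this cannot happen to solutions of the conductivity equation.

\begin{lemma}\label{edge}
Let $V$ be upper semicontinuous near $0$ and a subsolution outside $Y$. Suppose that an admissible function touches $V$ at $0$. Then there are $\omega\in\R^n$ and $\beta>0$ such that
\begin{equation}\label{cone}
V(x)\le V(0)+\omega\cdot x-\beta r+o(|x|)\qquad\text{as }x\to0 .
\end{equation}
If $Y$ has codimension at least two, one can take $\omega\in Y$.
\end{lemma}

\begin{proof}
Assume that $V(0)=0$ and that $\varphi$ touches $V$ strictly on a small closed ball. The function $r$ is convex and $|\nabla r|=1$. So, for small $\beta>0$, the function $\varphi-\beta r$ is admissible at all points of the ball outside $Y$. Also $V-\varphi+\beta r<0$ on the boundary of the ball. The maximum of $V-\varphi+\beta r$ is therefore attained on $Y$, and it equals $0$. This gives \eqref{cone} with $\omega=\nabla\varphi(0)$.

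Now let the codimension be at least two, and put $W=\limsup^*_{s\to0}V(s\,\cdot)/s$. This is a subsolution on $\R^n\setminus Y$, and
\begin{equation}\label{W}
W(x)\le\omega\cdot x-\beta r\qquad\text{on }\R^n .
\end{equation}
Let $\omega_\perp$ be the component of $\omega$ in $Y^\perp$, and suppose that $|\omega_\perp|>\beta/2$. Since $\dim Y^\perp\ge2$, there is $\omega'$ with
\[
\omega-\omega'\in Y^\perp,\qquad|\omega-\omega'|=\beta/2,\qquad(\omega-\omega')\cdot\omega'_\perp=0 .
\]
Thus $|\omega'_\perp|^2=|\omega_\perp|^2-\beta^2/4>0$. We claim that \eqref{W} holds with $\omega'$ in place of $\omega$, and with the same $\beta$.

Set $m=\sup_{x\notin Y}(W(x)-\omega'\cdot x)/r$, so that $m\le-\beta/2$. Suppose that $m>-\beta$. Take a maximizing sequence $y_j+r_j\vartheta_j$, where the unit vectors $\vartheta_j\in Y^\perp$ converge to $\vartheta$. Let $W'$ be the relaxed limit of
\[
r_j^{-1}\big(W(y_j+r_jx)-\omega\cdot y_j\big).
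\]
Then $W'$ is a subsolution outside $Y$, it satisfies \eqref{W}, and $\omega'\cdot x+mr$ touches it at $\vartheta$.

The Hessian of the touching function at $\vartheta$ is $m\Pi$, where $\Pi$ is the orthogonal projection onto $Y^\perp\cap\vartheta^\perp$. The projection of its gradient is $\Pi\omega'$. Since $m<0$, this function is admissible unless $\Pi\omega'=0$. Hence $\omega'_\perp$ is parallel to $\vartheta$, and so $\omega\cdot\vartheta=\omega'\cdot\vartheta$. Now \eqref{W} for $W'$ at $\vartheta$ gives $m\le-\beta$. This contradiction proves the claim.

After finitely many such steps we have $|\omega_\perp|\le\beta/2$. Then $W(x)\le\omega\cdot y-\beta r/2$. By the definition of $W$, this is \eqref{cone} with a vector in $Y$ and with $\beta/2$.
\end{proof}

\begin{lemma}\label{axis}
Let $\gamma_j$ depend only on $z/|z|$, with $\lambda^{-1}\le\gamma_j\le\lambda$. Let $v$ be the profile of a sequence of solutions of $\dv(\gamma_j\nabla u_j)=0$ near $0$, with $v(0)$ finite. If $\omega\in Y$, or if $Y$ is a hyperplane, then $v$ does not satisfy \eqref{cone} for any $\beta>0$.
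\end{lemma}

\begin{proof}
Normalize so that $v(0)=0$, and suppose that \eqref{cone} holds.

\emph{Case 1: $Y=\{x_n=0\}$ and $\omega\notin Y$.} We may assume that $\omega_n>0$. Let $\gamma_\pm$ be the values of $\gamma_j$ on $\pm x_n>0$, and let $a=2\gamma_+/(\gamma_++\gamma_-)$. Define
\[
U_j(x)=u_j(x)\quad(x_n<0),\qquad U_j(x)=a\,u_j(x)+(1-a)\,u_j(x^*)\quad(x_n>0).
\]
By the transmission conditions, $U_j$ is harmonic. Its profile $\tilde v$ satisfies $\tilde v(0)=0$, because $U_j$ and $u_j$ have comparable norms on balls centred at $0$. It also satisfies \eqref{cone}, because $\omega\cdot x^*\le\omega\cdot x$ for $x_n>0$.

By Lemma \ref{harm}, $\limsup^*_{s\to0}\tilde v(s\,\cdot)/s$ is a subsolution. It vanishes at $0$ and is at most $\omega\cdot x-\beta|x_n|$. So the admissible function $\omega\cdot x-x_n^2$ touches it at $0$, a contradiction.

\emph{Case 2: $\omega\in Y$.} We prove a Carleman estimate in $B_1$, dropping the index $j$. Put
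\[
\Phi=\tau\Big(-\omega\cdot y-\alpha|y|^2+\frac\beta4\Big(\psi+\frac{r^2}2\Big)\Big),\qquad\psi=(r^2+\tau^{-1})^{1/2},
\]
where $\alpha\in(0,1)$ will be small. Norms are taken in $L^2(\gamma\,dx)$, and $P=\gamma^{-1}\dv\gamma\nabla$.

If $g$ is a smooth function of $y$ and $r^2$, the flow of $\nabla g$ preserves $\gamma$. Hence $Pg=\Delta g$. Let $w\in H^1$ be real, with compact support in $B_1$ and $Pw\in L^2$. The Rellich identity
\[
2\int\gamma\,Pw\,\nabla\Phi\cdot\nabla w=\int\gamma\big(\Delta\Phi|\nabla w|^2-2D^2\Phi(\nabla w,\nabla w)\big)
\]
holds without interface terms. To see this, let $w_t$ be $w$ composed with the flow of $\nabla\Phi$. Then
\[
-\int\gamma\,Pw\,(w_t-w_{-t})=\int\gamma\nabla w_t\cdot\nabla w-\int\gamma\nabla w\cdot\nabla w_{-t}.
\]
Change variables by the flow in the first integral on the right, divide by $t$, and let $t\to0$.

Write $e^\Phi Pe^{-\Phi}=S_1+S_2$, with $S_1=P+|\nabla\Phi|^2$ and $S_2=-2\nabla\Phi\cdot\nabla-\Delta\Phi$. The usual integrations by parts are now justified, and they give
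\[
2\langle S_1w,S_2w\rangle=\int\gamma\Big(4D^2\Phi(\nabla w,\nabla w)+4D^2\Phi(\nabla\Phi,\nabla\Phi)w^2-\Delta^2\Phi\,w^2\Big).
\]
Let $q=1+\tau^{-1}\psi^{-3}$. There are no mixed second derivatives of $\Phi$ in $y$ and $z$, and
\[
D_z^2\Phi\ge c\tau q,\qquad|\nabla_z\Phi|\ge c\tau r/\psi,\qquad D^2_y\Phi=-2\alpha\tau,\qquad|\Delta^2\Phi|\le C\tau^{5/2}.
\]
Therefore, with constants independent of $\alpha$ and $\tau$,
\begin{multline*}
2\langle S_1w,S_2w\rangle\ge c\int\gamma\,q\Big(\tau|\partial_rw|^2+\tau^3\frac{r^2}{\psi^2}w^2\Big)\\
-C\alpha\tau\|\nabla w\|^2-C(\alpha\tau^3+\tau^{5/2})\|w\|^2 .
\end{multline*}
Let $\rho=\tau^{-3/4}$. For $r\ge\rho$ we have $qr^2/\psi^2\ge c$, and for $r\le2\rho$ we have $q\ge c\tau^{1/2}$. Since $\gamma$ does not depend on $r$, the Poincar\'e inequality along rays gives
\[
\int_{r<\rho}\gamma w^2\le C\rho^2\int_{r<2\rho}\gamma|\partial_rw|^2+C\int_{\rho<r<2\rho}\gamma w^2 .
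\]
So the positive term above is at least $c\tau^3\|w\|^2$. Moreover $\|\nabla w\|^2\le\|S_1w\|\|w\|+C\tau^2\|w\|^2$. Fixing $\alpha$ small, we obtain for large $\tau$
\begin{equation}\label{carl}
\tau^3\|w\|^2\le C\|e^\Phi Pe^{-\Phi}w\|^2 .
\end{equation}

Now replace $u_j(x)$ by $u_j(sx)$ and $\tau_j$ by $s\tau_j$. If $s$ is small, the error term in \eqref{cone} becomes as small as we wish on $\overline{B_1}$. Up to this error,
\[
v+\lim_{\tau\to\infty}\Phi/\tau\le-\beta r/2-\alpha|y|^2 ,
\]
so the left side is negative for $\frac12\le|x|\le1$. Apply \eqref{carl} to $w=e^\Phi\chi u_j$, where $\chi\in C_c^\infty(B_1)$ is radial and equals $1$ on $B_{1/2}$. By \eqref{cover} the right side is exponentially small. Hence $v(0)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

\emph{Step 1: a weighted supremum.} Choose a bounded open set $U\supset K$ whose closure meets $\partial\Omega$ only in $\Sigma$ and away from the edges. Choose a smooth $b:\R^n\to[0,1]$ with $b=0$ on $K$ and $b=1$ outside $U$. Since $b\ge0$, we have $|\nabla b|\le Cb^{1/2}$. For $\tau\ge1$ and $x\in\Omega$ put
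\[
r_\tau=e^{-\tau^2},\qquad\varrho(x)=\min\{\dist(x,\partial\Omega)+b(x)+\delta,\ r_\tau\}.
\]
Condition (iii) implies
\begin{equation}\label{size}
\varrho\le C\diam T\qquad\text{on each }T\in\T .
\end{equation}

Let $\W$ be the set of the functions $w$ given by Lemma \ref{dual}, for all $T\in\T$ and all $F$ allowed there. At interior points of the simplices define
\[
m(x)=|h(x)|^{1/2}+\sup_{w\in\W}\varrho(x)^{-1}\|w\|_{L^2(B_{\varrho(x)/\tau}(x))},
\]
and let $M=\sup\varrho^{-\tau}m$. Each $w\in\W$ satisfies $\|\nabla w\|_{L^2}\le CE^{1/2}$. So $m\le CE^{1/2}$, by the H\"older and Sobolev inequalities.

We shall find $\tau$, depending only on the a-priori data, such that always
\begin{equation}\label{claim}
M\le(e/r_\tau)^\tau E^{1/2}+(e/\delta)^\tau\varepsilon^{1/2}.
\end{equation}
By \eqref{size}, if $\diam T\le s$ and $s/r_\tau$ is small enough, this gives $|h_T|^{1/2}\le\frac12E^{1/2}+(e/\delta)^\tau\varepsilon^{1/2}$. The theorem follows, with $p=2\tau$.

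\medskip
\emph{Step 2: rescaling.} Suppose that for each $\tau=\tau_j=j$ there are a mesh and conductivities for which \eqref{claim} fails. We often omit the index $j$. Choose $x_j$ such that $m(x_j)\ge\frac12Mt^\tau$, where $t=\varrho(x_j)$. Since $m\le CE^{1/2}$, we have $(et/r_\tau)^\tau\le C$. Thus $t\le r_\tau/2$ for large $j$. It follows that $\delta\le t$ and
\begin{equation}\label{epsmall}
\varepsilon^{1/2}\le e^{-\tau}Mt^\tau .
\end{equation}
It also follows that $\partial\Omega$ is a flat part of $\Sigma$ near $x_j$, and that $|\nabla b|\le Ct^{1/2}$ on $B_t(x_j)$. After a rotation,
\[
\varrho(x_j+tx)/t=1+x_n+o(1)
\]
uniformly for $|x|\le\frac12$ and $x_j+tx\in\Omega$.

Treat the exterior of $\Omega$ as one more cell, on which $\gamma_2=1$ and $h=0$. Pass to the variable $x$ and replace $w$ by $t^{n/2-1}w(x_j+tx)/(Mt^\tau)$. Rescale $F$ and $G$ in the same way, with $t^{n/2}$ in place of $t^{n/2-1}$. Set
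\[
a_j(x)=\max\Big\{\frac{|h(x_j+tx)|^{1/2}}{Mt^\tau},\ e^{-\tau/2}\Big\}.
\]
This function is constant on each cell. Next make a linear change of variables that preserves $x_n$ and turns $A(x_j)$ into a multiple of the identity. It changes norms and shapes only by bounded factors. We work in a fixed small ball $B_\rho$, on which $\log(1+x_n)>-\frac12$.

On $B_{2\rho}$ the rescaled $w,F,G$ have $L^2$ norms at most $e^{C\tau}$. By the Caccioppoli inequality, so does $\nabla w$ on $B_\rho$. The oscillation of $A$ there is $O(e^{-\tau^2})$. We may therefore freeze $A$ and include the error in $G$. Writing $\gamma_j$ for the rescaled $\gamma_2$, we obtain from \eqref{weq}, \eqref{Gbound} and \eqref{epsmall} that
\begin{equation}\label{resc}
\dv(\gamma_j\nabla w)=\dv(F-G),\qquad\|G\|_{L^2(B)}\le C\max\Big\{e^{-\tau/2},\ \sup_{B\setminus T}a_j\Big\}
\end{equation}
for every ball $B\subset B_\rho$. In particular
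\begin{equation}\label{source}
\|F-G\|_{L^2(B)}\le C\sup_Ba_j .
\end{equation}

\medskip
\emph{Step 3: the limiting geometry.} By \eqref{size}, the rescaled simplices that meet $B_\rho$ have diameters bounded below. By (ii), their number is bounded. Pass to a subsequence along which they have the same incidence relations. We may assume that the directions of all their faces converge, and that the distance function to each face converges or tends to infinity. We may also assume that $\tau_j^{-1}\log a_j$ converges on each cell. Its limit is called the \emph{level} of that cell.

Simplices with a common vertex have comparable diameters, and the piecewise affine hat function of that vertex has gradient at most $C/\diam T$. Let $\xi,\xi'\in B_\rho$ be sufficiently close points of two faces $S,S'$. The barycentric coordinates of $\xi$ at the vertices outside $S'$ are then at most $C|\xi-\xi'|/\diam T$. Deleting them shows that $S\cap S'\ne\emptyset$ and that $\dist(\xi,S\cap S')\le C|\xi-\xi'|$.

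Fix $x_0\in B_\rho$. By the last observation, the faces whose distance from $x_0$ tends to zero form a family closed under intersection. If this family is empty, then $x_0$ lies inside the exterior cell and we put $Y=\R^n$. Otherwise let $S_j$ be its smallest member, which may be a whole simplex, and let $Y$ be the limit of the direction of $S_j$. Write $c(x_0)$ for the codimension of $Y$.

A fixed small ball around $x_0$ meets only faces that contain $S_j$. This has two consequences.
\begin{itemize}
\item At points near $x_0$ and outside $x_0+Y$, the number $c$ is smaller than $c(x_0)$.
\item After rigid motions that tend to the identity, each cell agrees near $x_0$ with a convex cone that has vertex $x_0$ and is invariant under translations along $Y$. By (ii), the limits of these cones have nonempty interior.
\end{itemize}

Let $\ell(x)$ be the largest level among the cells whose distance from $x$ tends to zero. Then $\ell$ is upper semicontinuous and $\ell\ge-\frac12$. Let $v$ be the profile of the rescaled families $\W$, and set
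\[
V=\max\{v,\ell\}.
\]
By \eqref{source} and the Caccioppoli inequality, the profile of the gradients $\nabla w$ is at most $V$. The definition of $M$ and the choice of $x_j$ give
\[
V\le\log(1+x_n)\quad\text{on }B_\rho,\qquad V(0)=0 .
\]
The function $\log(1+x_n)$ is admissible. To reach a contradiction, it is therefore enough to prove that $V$ is a subsolution on $B_\rho$.

\medskip
\emph{Step 4: $V$ is a subsolution.} We use induction on $c(x_0)$. Suppose that an admissible $\varphi$ touches $V$ at $x_0$, and translate $x_0$ to the origin. If $c(0)\ge1$, the induction hypothesis and Lemma \ref{edge} give \eqref{cone}, with $\omega\in Y$ when $c(0)\ge2$.

\emph{First case: $v(0)>\ell(0)$.} Choose a subsequence, and one function $w_j$ from each family, so that the profile of $w_j$ at $0$ equals $v(0)$. On a small ball $B$ write $w_j=u_j+e_j$, where $\dv(\gamma_j\nabla u_j)=0$ and $e_j\in H^1_0(B)$. By \eqref{source}, $\|e_j\|_{L^2}\le e^{\tau_j(v(0)-c')}$ for some $c'>0$ and all large $j$.

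The profile of $u_j$ therefore equals $V(0)$ at $0$ and is at most $\max\{V,V(0)-c'\}$. If $c(0)=0$, then $\varphi$ touches it, contrary to Lemma \ref{harm}. If $c(0)\ge1$, it satisfies \eqref{cone}, contrary to Lemma \ref{axis}.

\emph{Second case: $V(0)=\ell(0)=:\ell_0$.} Now $V\ge\ell_0$ near $0$ on one of the limiting cones $D$. If $c(0)=0$, this forces $\nabla\varphi(0)=0$, which is impossible. If $c(0)\ge2$, then $D$ contains a ray orthogonal to $Y$, and \eqref{cone} fails along this ray.

It remains to treat $c(0)=1$. Choose new orthonormal coordinates in which $D=\{x_n\ge0\}$. By \eqref{cone}, $\omega\cdot x-\beta x_n\ge0$ on $D$. Hence $\omega=ae_n$ with $a\ge\beta$. By \eqref{cone} again, the cell on the other side has a level $\ell_1<\ell_0$. In particular $\ell_0>-\frac12$. So $D$ comes from simplices $T_j$, and in \eqref{resc} we may use any $F$ supported in $T_j$ of norm $e^{\tau_j(\ell_0+o(1))}$, for a suitable $o(1)$.

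We test \eqref{resc} with a solution that concentrates at this face. Let $L$ be large and $s$ small, and put $R=Ls$ and $k=\lfloor aR\tau_j\rfloor$. The function
\[
Z_j(x)=|e_n+x/R|^{2-n-2k}\operatorname{Re}\Big(1+\frac{x_n+ix_1}R\Big)^k
\]
is the Kelvin transform of a harmonic polynomial, so it is harmonic in $B_{2s}$. Let $\gamma_\pm$ be the two values of $\gamma_j$. Set $U_j=Z_j$ for $x_n>0$, and
\[
U_j(x)=\frac{\gamma_-+\gamma_+}{2\gamma_-}Z_j(x)+\frac{\gamma_--\gamma_+}{2\gamma_-}Z_j(x^*)\qquad\text{for }x_n<0 .
\]
Then $\dv(\gamma_j\nabla U_j)=0$ in $B_{2s}$. The profiles of $U_j$ and $\nabla U_j$ are at most
\[
\psi(x)=-aR\log|e_n+x/R|=-ax_n+\frac aRx_n^2-\frac a{2R}|x|^2+O\Big(\frac{|x|^3}{R^2}\Big).
\]
Fix $L$ so large that $\psi(x)\le-ax_n+\beta|x_n|-a|x|^2/(4R)$ on $\overline{B_s}$, for every $s$. By \eqref{cone},
\[
V+\psi\le\ell_0-\frac{as}{16L}+o(s)\qquad\text{for }s/2\le|x|\le s .
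\]
Now fix $s$ so small that the right side is less than $\ell_0$, and also $\ell_1+\psi<\ell_0$ on $\overline{B_s}$.

Let $\chi\in C_c^\infty(B_s)$ equal $1$ on $B_{s/2}$. Testing \eqref{resc} with $\chi U_j$ gives
\[
\int F\cdot\nabla(\chi U_j)=\int G\cdot\nabla(\chi U_j)+\int\gamma_j(U_j\nabla w-w\nabla U_j)\cdot\nabla\chi .
\]
By \eqref{resc}, $\|G\|_{L^2(B_s)}\le e^{\tau_j(\ell_1+o(1))}$. By \eqref{cover} and the choice of $s$, the right side is $O(e^{\tau_j(\ell_0-c')})$ for some $c'>0$.

On the other hand, $|\nabla Z_j(0)|\ge k/R$, and $|D^2Z_j|\le Ck^2$ for $|x|\le1/k$. Hence $\|\nabla(\chi U_j)\|_{L^2(T_j)}\ge ck^{1-n/2}$. Choose $F$ to be a positive multiple of $\nabla(\chi U_j)$ on $T_j$. The left side is then at least $e^{\tau_j(\ell_0-o(1))}$, a contradiction.

Thus $V$ is a subsolution. This proves \eqref{claim} and the theorem. \qed

\subsection{Proof of Propositions \ref{large} and \ref{window}}

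Both proofs end with the following qualitative form of the argument of \cite{AV,GS}. In a half-space, solutions are taken with $\nabla u\in L^2$ and $u\in L^{2n/(n-2)}$.

\begin{lemma}\label{strip}
Let $O$ be $\Omega$ or $\R^n_+$, with a partition into convex polyhedra that is locally finite in $O$. Let $H,\gamma_1,\gamma_2$ be bounded and constant on each cell, with $\gamma_i\ge\lambda^{-1}$. Suppose that they are also constant on a half-ball $B^+\subset O$ whose flat face lies in $\partial O$. Assume that
\begin{equation}\label{kernel}
\int_OHA\nabla u_1\cdot\nabla u_2=0
\end{equation}
for all solutions of $\dv(\gamma_iA\nabla u_i)=0$ with smooth traces supported in that flat face. Then $H=0$.
\end{lemma}

\begin{proof}
Attach a smaller exterior half-ball $D_0$ to the flat face. On $D_0$ put $\gamma_i=1$ and $H=0$, and extend $A$ as an elliptic Lipschitz matrix. Let $\mathcal G_i$ be the Green's functions of the enlarged domain, and set
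\[
S(y,z)=\int_OH(x)A(x)\nabla_x\mathcal G_1(x,y)\cdot\nabla_x\mathcal G_2(x,z)\,dx .
\]
By \eqref{kernel} and density, $S=0$ on $D_0\times D_0$. On any open set where $H=0$, the function $S$ solves the first equation in $y$ and the second in $z$.

Suppose that $H\ne0$ on some cell. Join $D_0$ to that cell by a path through $B^+$. We choose the path so that it crosses finitely many interfaces, each orthogonally and at a point where just two cells meet along a plane. Let $x_0$ be the first point at which it enters a region $D$ with $H\ne0$.

Unique continuation holds along the path. Indeed, $A$ is Lipschitz, and a solution that vanishes on one side of an interface solves $\dv(A\nabla u)=0$ across it. Therefore $S(y,y)=0$ at all points $y$ of the path before $x_0$.

Let $\Gamma$ be the fundamental solution of $-\dv(A(x_0)\nabla)$. By \cite[Theorem 3.4]{GS} there are $c_1,c_2,\beta>0$ such that
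\[
\nabla_x\mathcal G_i(x,y)=c_i\nabla\Gamma(x-y)+O(|x-y|^{1-n+\beta})
\]
for $x\in D$ near $x_0$, and for $y\notin D$ near $x_0$ on the normal through $x_0$. This statement is local: changing the medium away from $x_0$ changes $\mathcal G_i$ by a solution with bounded gradient near $x_0$. The energy of $\mathcal G_i(\cdot,y)$ away from $x_0$ stays bounded as $y\to x_0$. It follows that $|S(y,y)|\ge c|y-x_0|^{2-n}$ for $y$ close to $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
If the statement fails, there is a sequence of meshes and conductivities with $\varepsilon/E\to0$, and with $|h_T|>E/2$ on a simplex of diameter at least $s$. Along a subsequence, the meshes converge to a mesh that is locally finite on $\overline\Omega\setminus K$. We may assume that $A$ converges uniformly, and that $\gamma_1$, $\gamma_2$ and $h/E$ converge almost everywhere. The limit $H$ of $h/E$ is not zero.

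Solutions with fixed traces converge in $H^1(\Omega)$. Dividing \eqref{ale} by $E$ and passing to the limit gives \eqref{kernel}. Some simplex of the limiting mesh contains a half-ball with flat face in $\Sigma\setminus K$. Lemma \ref{strip} gives $H=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
If the statement fails, there is a sequence with $\eta\to0$ and $\varepsilon/E\to0$, and with $|h_T|>E/2$ on a simplex $T$ whose diameter $t\le r_0$ tends to zero. Choose $\bar x\in K$ with $\dist(\bar x,T)\le t/\kappa$, and rescale by the factor $1/t$ about $\bar x$.

After rotations and along a subsequence, the domains converge to $\R^n_+$ and $A$ converges to a constant matrix. By (ii) and (iii), the meshes converge to a locally finite partition of $\R^n_+$ into convex polyhedra. The functions $\gamma_1$, $\gamma_2$ and $h/E$ converge almost everywhere, and the limit $H$ of $h/E$ is not zero. The windows at $\bar x$ and scale $t$ converge to a half-ball on which both limiting $\gamma_i$ are constant.

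Fix $\phi\in C_c^\infty(\R^n)$ and consider the solutions in the rescaled domains with the same trace as $\phi$. They converge weakly to the solution in the half-space. Their energies equal $\int\sigma\nabla u\cdot\nabla\phi$, so the energies converge too. Hence the gradients, extended by zero, converge in $L^2(\R^n)$. The functions $t^{1-n/2}\phi((\cdot-\bar x)/t)$ have traces bounded in $H^{1/2}_{co}(\Sigma)$. Thus \eqref{ale} gives \eqref{kernel} in $\R^n_+$ for all smooth compactly supported traces.

After an affine change of variables, $A=I$ and the $\gamma_i$ are constant on $B_{2\rho}\cap\R^n_+$ for some $\rho\in(0,\frac14)$. By Lemma \ref{strip}, we reach a contradiction if we show that $H=0$ near the origin. As in \cite{DKSU}, we use Kelvin transforms of exponentials.

Let $J(x)=(x+e_n)/|x+e_n|^2-e_n$. On $\overline{\R^n_+}$ we have $J_n\le0$, with equality only at $0$. Fix $\xi'\in\R^{n-1}$ and a unit vector $\nu$ orthogonal to $e_n$ and to $(\xi',0)$. For $\tau>|\xi'|$ put
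\[
\zeta_{1,2}=\tfrac12\Big((i\xi',\tau)\pm i\sqrt{\tau^2-|\xi'|^2}\,\nu\Big),\qquad Z_i(x)=|x+e_n|^{2-n}e^{\zeta_i\cdot J(x)} .
\]
Since $\zeta_i\cdot\zeta_i=0$, the functions $Z_i$ are harmonic. On $B_{2\rho}\cap\R^n_+$, they and their gradients are $O(\tau)$. On the part outside $B_\rho$ they are $O(e^{-2c\tau})$, where $c>0$ does not depend on $\xi'$.

Let $\chi\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$, and let $u_i$ be the solution with the same trace as $\chi Z_i$. Then $\|\nabla(u_i-\chi Z_i)\|_{L^2}=O(e^{-2c\tau})$. Let $H_0$ equal $H$ on $B_\rho\cap\R^n_+$ and zero elsewhere. By \eqref{kernel},
\[
\langle\Delta H_0,Z_1Z_2\rangle=2\int H_0\nabla Z_1\cdot\nabla Z_2=O(e^{-c\tau}).
\]
Let $g$ be the push-forward of the distribution $|x+e_n|^{4-2n}\Delta H_0$ under $J$. We have shown that, for each $\xi'$,
\[
\langle g,e^{i\xi'\cdot y'+\tau y_n}\rangle=O(e^{-c\tau})\qquad\text{as }\tau\to+\infty .
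\]
A compactly supported distribution on the line whose Laplace transform has this decay is supported in $(-\infty,-c]$. This follows from the Phragm\'en--Lindel\"of and Paley--Wiener theorems. Applying it for each $\xi'$, we find that $g=0$ for $y_n>-c$.

Thus $H_0$ is harmonic near the origin. It vanishes for $x_n<0$, so it vanishes near the origin. This completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASS} G. S. Alberti, S. Sanna and M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517.
\bibitem{A} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. 27 (1988).
\bibitem{A2} G. Alessandrini, Open issues of stability for the inverse conductivity problem, J. Inverse Ill-Posed Probl. 15 (2007).
\bibitem{AHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, Lipschitz stability for the electrostatic inverse boundary value problem with piecewise linear conductivities, J. Math. Pures Appl. 107 (2017).
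\bibitem{AS} G. Alessandrini and A. Scapin, Depth dependent resolution in electrical impedance tomography, J. Inverse Ill-Posed Probl. 25 (2017).
\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, Adv. in Appl. Math. 35 (2005).
\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).
\bibitem{BDG} L. Borcea, V. Druskin and F. Guevara Vasquez, Electrical impedance tomography with resistor networks, Inverse Problems 24 (2008).
\bibitem{C} A. P. Calder\'on, On an inverse boundary value problem, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980.
\bibitem{Ca} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.
\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, On the linearized local Calder\'on problem, Math. Res. Lett. 16 (2009).
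\bibitem{GS} R. Gaburro and E. Sincich, Lipschitz stability for the inverse conductivity problem for a conformal class of anisotropic conductivities, Inverse Problems 31 (2015). Numbering refers to the arXiv version of May 2014.
\bibitem{GHH} H. Garde, M. Hirvensalo and N. Hyv\"onen, Infinite-dimensional Lipschitz stability in the Calder\'on problem and general Zernike bases, preprint, 2025.
\bibitem{GH} H. Garde and N. Hyv\"onen, Linearized Calder\'on problem: reconstruction and Lipschitz stability for infinite-dimensional spaces of unbounded perturbations, SIAM J. Math. Anal. 56 (2024).
\bibitem{Ge} B. Gebauer, Localized potentials in electrical impedance tomography, Inverse Probl. Imaging 2 (2008).
\bibitem{H} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, Inverse Problems 35 (2019).
\bibitem{Ho} L. H\"ormander, Linear Partial Differential Operators, Springer, 1963.
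\bibitem{I} M. Ikehata, Size estimation of inclusion, J. Inverse Ill-Posed Probl. 6 (1998).
\bibitem{KSS} H. Kang, J. K. Seo and D. Sheen, The inverse conductivity problem with one measurement: stability and estimation of size, SIAM J. Math. Anal. 28 (1997).
\bibitem{LL} J. Le Rousseau and N. Lerner, Carleman estimates for anisotropic elliptic operators with jumps at an interface, Anal. PDE 6 (2013).
\bibitem{LR} J. Le Rousseau and L. Robbiano, Carleman estimate for elliptic operators with coefficients with jumps at an interface in arbitrary dimension and application to the null controllability of linear parabolic equations, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{M} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001).
\bibitem{NUW} S. Nagayasu, G. Uhlmann and J.-N. Wang, A depth-dependent stability estimate in electrical impedance tomography, Inverse Problems 25 (2009).
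\bibitem{O1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, github.com/openai/math, 2026.
\bibitem{O2} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, github.com/openai/math, 2026.
\bibitem{R} L. Rondi, A remark on a paper by Alessandrini and Vessella, Adv. in Appl. Math. 36 (2006).
\bibitem{WR} R. Winkler and A. Rieder, Resolution-controlled conductivity discretization in electrical impedance tomography, SIAM J. Imaging Sci. 7 (2014).
\end{thebibliography}

\end{document}
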